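\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathsf{#1}}

\title[Contractible edges on longest cycles]{Contractible edges on longest cycles in $3$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dean, Hemminger, and Ota proved that, with two exceptions, a $3$-connected graph has three contractible edges on each of its longest cycles.
If the longest cycle may be chosen, what proportion of its edges can be made contractible?
Truncated cubic graphs show that one cannot guarantee more than a third, and Egawa and Nakamura showed that one can guarantee a sixth.
We prove that a third cannot be guaranteed, by constructing Hamiltonian graphs for which the proportion is at most $11/37+o(1)$.
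We also prove that every $3$-connected graph other than $K_4$ has a longest cycle in which more than a quarter of the edges are contractible.
\end{abstract}

\maketitle

\section{Introduction}

An edge $e$ of a $3$-connected graph $G$ is \emph{contractible} if $G/e$ is $3$-connected.
Tutte~\cite{Tutte} showed that $K_4$ is the only $3$-connected graph with no contractible edge.
Inductive proofs often need a contractible edge in a prescribed place, and so the distribution of these edges has been studied at length; see Kriesell's survey~\cite{Kriesell}.
For longest cycles, the basic result is the following~\cite{DHO}.

\begin{theorem}[Dean, Hemminger, Ota] \label{DHO}
Let $G$ be a $3$-connected graph other than $K_4$ and the triangular prism.
Then every longest cycle of $G$ has at least three contractible edges.
\end{theorem}

Ellingham, Hemminger, and Johnson~\cite{EHJ} raised three to six for non-Hamiltonian graphs.
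In general, however, arbitrarily large graphs can have a longest cycle with only three contractible edges~\cite{AHO}.
Dean~\cite{Dean} conjectured that a well-chosen longest cycle does much better, in that a fixed positive proportion of its edges are contractible.
Let $\gamma$ be the largest real number such that every $3$-connected graph other than $K_4$ has a longest cycle $C$ with at least $\gamma|E(C)|$ contractible edges.
Fujita obtained the proportion $1/8$ for Hamiltonian graphs~\cite{Fujita02} and went on to show that $\gamma \ge 1/7$~\cite{Fujita06}.
The strongest earlier bound that we know of is the following~\cite{EN}.

\begin{theorem}[Egawa, Nakamura] \label{EN}
Every $3$-connected graph with at least five vertices has a longest cycle $C$ with at least $(|E(C)|+5)/6$ contractible edges.
\end{theorem}

In the other direction, take a Hamiltonian $3$-connected cubic graph and replace every vertex by a triangle.
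No edge of these triangles is contractible, and they supply two thirds of the edges of each Hamilton cycle.
This well-known example gives $\gamma \le 1/3$, and it leads to the sharp form of Dean's problem.

\begin{problem} \label{third}
Does every $3$-connected graph other than $K_4$ have a longest cycle in which at least a third of the edges are contractible?
\end{problem}

We show that the answer is no, even for Hamiltonian graphs and even asymptotically.

\begin{theorem} \label{upper}
For each integer $k \ge 4$, there is a Hamiltonian $3$-connected graph with $37k+3$ vertices in which every Hamilton cycle has at most $11k+15$ contractible edges.
\end{theorem}

On the other hand, the answer becomes yes when a third is replaced by a quarter.
The next result improves Theorem~\ref{EN}, and the triangular prism attains its bound.

\begin{theorem} \label{lower}
Every $3$-connected graph with at least five vertices has a longest cycle $C$ with at least $(|E(C)|+2)/4$ contractible edges.
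\end{theorem}

Together, these theorems replace the bounds $1/6 \le \gamma \le 1/3$ by
\[
1/4 \le \gamma \le 11/37 < 0.298.
\]
We do not determine $\gamma$ exactly.

To prove Theorem~\ref{lower}, we uncross the separations that certify that edges of the cycle are not contractible.
For this, one vertex of a separator must be allowed to become an edge, as in the mixed separations of Carmesin and Kurkofka~\cite{CK}.
We then work through the resulting tree of separations, showing that a part of the cycle with few contractible edges can be rerouted in many ways.
The graphs in Theorem~\ref{upper} are built from the Petersen graph with two adjacent vertices deleted, a block familiar from Isaacs' construction of snarks~\cite{Isaacs}.

Section~\ref{preliminaries} contains three short lemmas.
Theorems~\ref{upper} and~\ref{lower} are proved in Section~\ref{main proofs}, and Section~\ref{open} lists some questions that remain.

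\section{Preliminaries} \label{preliminaries}

All graphs are finite and simple.
In this section, $G$ is a $3$-connected graph with at least five vertices.
A vertex is \emph{cubic} if it has degree three.
A \emph{$3$-cut} is a set $X$ of three vertices such that $G-X$ is disconnected.
Each vertex of a $3$-cut $X$ has a neighbor in each component of $G-X$.
An edge is non-contractible if and only if some $3$-cut contains both of its ends.
The first lemma is standard.

\begin{lemma} \label{triangle}
Let $uvt$ be a triangle of $G$ in which $u$ is cubic.
\begin{enumerate}[$(i)$]
\item The edge at $u$ that is not in the triangle is contractible, and $vt$ is non-contractible.
\item If $v$ is cubic and $uv$ is non-contractible, then $t$ is cubic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u'$ be the third neighbor of $u$.
A $3$-cut containing $u$ and $u'$ would have to separate the adjacent vertices $v$ and $t$.
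Also, $\{u',v,t\}$ is a $3$-cut.
This proves $(i)$.
For $(ii)$, let $\{u,v,z\}$ be a $3$-cut.
The two neighbors of $u$ other than $v$ lie in different components, and the same is true with $u$ and $v$ exchanged.
Let $D$ be the component containing $t$.
Then no vertex of $D-t$ is adjacent to $u$ or $v$.
Since $\{t,z\}$ does not separate $G$, we have $V(D)=\{t\}$, so $t$ is cubic.
\end{proof}

An edge is \emph{heavy} if it is non-contractible and is not in a triangle with at least two cubic vertices.
The next lemma is proved by a minimal-fragment argument of the kind used by Ando, Enomoto, and Saito~\cite{AES}.

\begin{lemma} \label{light}
Let $X$ be a $3$-cut of $G$, let $x \in X$, and let $D$ be a component of $G-X$ with at least two vertices.
Then some edge from $x$ to $D$ is not heavy.
\end{lemma}
\begin{proof}
For a fixed $x$, choose a counterexample with $D$ minimal.
Write $X=\{x,p,q\}$ and $R=V(G)-X-V(D)$.
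Let $u$ be a neighbor of $x$ in $D$, and let $\{x,u,t\}$ be a $3$-cut.

Suppose that $t \in R$.
Each component of $G-\{x,u,t\}$ contains neighbors of $u$ and $t$, and hence contains $p$ or $q$.
Thus $p$ and $q$ are in different components.
So a component $D'$ of $D-u$ has neighborhood $\{x,u,p\}$ or $\{x,u,q\}$.
Now suppose that $t \notin R$.
Then $R \cup (\{p,q\}-\{t\})$ lies in one component of $G-\{x,u,t\}$, so another component $D'$ lies in $D-u$.

In both cases, the minimality of $D$ implies that $D'$ is a single vertex $u'$.
This vertex is cubic and is adjacent to $x$ and $u$.
Applying the same argument to $u'$, we find a cubic vertex that is adjacent to $x$ and $u'$.
Hence $xu'$ is not heavy, a contradiction.
\end{proof}

A \emph{link} of a cycle $C$ is a path that joins two distinct vertices of $C$ and has no inner vertex or edge in $C$.
No link joins consecutive vertices of a longest cycle.
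This has the following well-known consequence (see~\cite{DHO}).

\begin{lemma} \label{arcs}
Let $xy$ be an edge of a longest cycle $C$ of $G$, and let $X=\{x,y,z\}$ be a $3$-cut.
Then $z \in V(C)$, and $C-X$ consists of two non-empty paths.
Moreover, $G-X$ has exactly two components, one containing each of these paths.
\end{lemma}
\begin{proof}
Every component of $G-X$ meets $C$, or else there is a link from $x$ to $y$.
As $C-X$ has at most two components, the lemma follows.
\end{proof}

\section{The proofs of the main results} \label{main proofs}

We start with the construction, which is the shorter of the two arguments.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $o$ and $y$ be adjacent vertices of the Petersen graph, and let $B$ be the subgraph induced by the other eight vertices.
Form a graph $R$ as follows.
Delete $o$, add two new triangles $pp'z$ and $qq'x$, and add the edge $p'q'$.
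Then join $p$ to one of the two former neighbors of $o$ in $B$, and join $q$ to the other.
We call $x$, $y$, and $z$ the \emph{terminals} of $R$, and call its other twelve vertices \emph{interior}.

Take disjoint triples $T_i=\{u_i,b_i,c_i\}$ for $0 \le i \le k$.
For $1 \le i \le k$, add new vertices $x_i$ and $y_i$, together with
\begin{itemize}
\item a copy $R_i$ of $R$ with $(x,y,z)=(x_i,y_i,b_{i-1})$,
\item the three paths $u_{i-1}x_iy_ic_i$, $\;b_{i-1}u_i$, and $c_{i-1}b_i$, and
\item the three edges $y_ib_i$, $\;c_{i-1}u_i$, and $u_ic_i$.
\end{itemize}
Finally, make $T_0$ and $T_k$ into triangles.
Call the resulting graph $H$.

We first show that $H$ is $3$-connected.
The paths in the second item combine into three disjoint paths from $T_0$ to $T_k$, which we call \emph{rails}.
They cover all non-interior vertices.
Delete a set $X$ of at most two vertices.
Some rail avoids $X$, so $(T_0 \cup T_k)-X$ lies in one component $F$ of $H-X$.
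A surviving non-interior vertex $v$ can reach $F$ along its rail, unless that rail contains $X$.
In that case $v$ is again in $F$, because either $v$ has a neighbor on another rail, or $v=x_i$ and $v$ is joined to $b_{i-1}$ through the interior of $R_i$.
It remains to see that each interior vertex $v$ of $R$ has paths to the three terminals that meet only in $v$.
For $v$ in $B$, take three internally disjoint paths to $o$ in the Petersen graph, delete $o$, and extend two of the paths through $pz$ and $qx$.
For $v \in \{p,p'\}$, use the edge $vz$, a path ending with $p'q'x$, and a path through $B$ to $y$.
The vertices $q$ and $q'$ are treated in the same way.

Since deleting a vertex from the Petersen graph leaves a Hamiltonian graph, $R$ has a path from $p$ to $q$ whose inner vertices are those of $B$.
We write $pBq$ for any such path.
Then $H$ has a Hamilton cycle that begins $b_0u_0c_0u_1c_1\cdots u_kc_kb_k$ and returns along the paths $b_iy_ix_iq'qBpp'b_{i-1}$, the interior vertices being those of $R_i$.

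Now let $C$ be any Hamilton cycle of $H$, and consider one copy of $R$.
The cycle $C$ meets $B$ in one or two paths.
None of them has both ends joined to $y$ by edges of $C$, as this would close a shorter cycle.
So, if $C$ uses an edge from $y$ to $B$, then each of these paths leads from $y$ to $\{p,q\}$, and they extend to a Hamilton cycle of the Petersen graph.
This is impossible, so $C$ contains a path $pBq$.
If $C$ uses $p'q'$, then it contains $p'p$ or $p'zp$, and it contains $q'q$ or $q'xq$.
This closes a cycle that misses $y$.
Hence $C$ covers the interior of $R$ by a path $zp'pBqq'x$.

Let $1 \le i<k$.
Let $M_i$ consist of $u_{i-1}$ and all vertices, other than $b_{i-1}$, that lie in some $T_j$ with $j<i-1$ or in some $R_j$ with $j<i$.
The neighbors of $M_i$ are $b_{i-1}$, $c_{i-1}$, and $x_i$.
Suppose that $x_iy_i \notin E(C)$.
Then $C$ uses $y_ib_i$, and its other edge at $b_i$ enters the interior of $R_{i+1}$.
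So $c_{i-1}b_i \notin E(C)$.
Consider the set consisting of $M_i$, its three neighbors, and the interior of $R_i$.
Every edge of $C$ that leaves this set ends at $u_i$, which is impossible.
Therefore $x_iy_i \in E(C)$ and $u_{i-1}x_i \notin E(C)$.
It follows that $C$ has an edge from $b_{i-1}$ to $M_i$, so $b_{i-1}u_i \notin E(C)$.

Consequently, $C$ contains $c_{i-1}u_ic_i$ for $1 \le i \le k-2$.
For $1 \le i \le k-3$, it therefore avoids $y_ic_i$, and so it contains the four edges
\[
x_iy_i, \qquad c_{i-1}u_i, \qquad y_ib_i, \qquad u_ic_i.
\]
These lie in the $3$-cuts $\{x_i,y_i,b_{i-1}\}$, $\{c_{i-1},u_i,y_i\}$, $\{y_i,b_i,u_i\}$, and $T_i$, respectively.

In each $R_i$, the ten vertices in $V(B) \cup \{p,q\}$ are cubic in $H$.
Obtain $G$ by replacing each of them by a triangle.
Then $G$ is $3$-connected and Hamiltonian, and it has $37k+3$ vertices.
A Hamilton cycle of $G$ uses two edges of each new triangle, and it contracts to a Hamilton cycle of $H$.
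The triangle edges are non-contractible, by Lemma~\ref{triangle}.
So are $zp'$ and $xq'$ in each $R_i$, as the neighbors of a new triangle form a $3$-cut.
The $3$-cuts listed above remain $3$-cuts in $G$.
Thus the cycle has at least $22k+4(k-3)$ non-contractible edges, and hence at most $11k+15$ contractible edges.
\end{proof}

Theorem~\ref{lower} follows at once from the next result, which also says how to choose the cycle.

\begin{theorem} \label{lower extra}
Let $G$ be a $3$-connected graph with at least five vertices.
Among the longest cycles of $G$, let $C$ have the fewest heavy edges.
Then $C$ has at least $(|E(C)|+2)/4$ contractible edges.
\end{theorem}
\begin{proof}
Each Hamilton cycle of the triangular prism has two contractible edges.
So, by Theorem~\ref{DHO}, we may assume that $|E(C)| \ge 11$.

Subdivide each contractible edge of $C$ into two \emph{half-edges} by inserting a \emph{midpoint}.
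We reserve the word \emph{vertex} for the vertices of $G$, and a \emph{point} is a vertex or midpoint of $C$.
When $C$ is oriented, we use interval notation for its arcs.
Fix $\eps$ with $0<\eps<1/|V(G)|$.
For a path or cycle $Q$, let
\[
w(Q)=\#\{\text{vertices of }Q\}-\eps\cdot\#\{\text{heavy edges of }Q\}.
\]
Then $C$ maximizes $w$ among all cycles.
For a point $p$, we have $w(p)=1$ if $p$ is a vertex, and $w(p)=0$ otherwise.
When $Q$ is $C$ or a subpath of $C$, let
\[
\lambda(Q)=\tfrac32\cdot\#\{\text{half-edges of }Q\}-\#\{\text{non-contractible edges of }Q\}.
\]
The theorem asserts that $\lambda(C) \ge 2$.

We first deal with the non-contractible edges that are not heavy.
Suppose that $p,m,q$ are consecutive vertices of $C$, in either direction, that $pq \in E(G)$, and that $p$ is cubic.
By Lemma~\ref{triangle}, the point before $p$ is a midpoint.
If $q$ is cubic, then the subpath from this midpoint through $p,m,q$ to the midpoint after $q$ is an \emph{S-piece}.
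If $q$ is not cubic, $m$ is cubic, and $mq$ is in no S-piece, then the subpath from this midpoint through $p,m$ to $q$ is an \emph{L-piece}.
We call these subpaths \emph{basic}.
They contain no heavy edges.
By Lemma~\ref{triangle}, an S-piece has $\lambda=1$.
In an L-piece, $pm$ is contractible and $mq$ is not, so $\lambda=7/2$.

\begin{claim} \label{basic}
The basic subpaths are edge-disjoint, and they contain every non-contractible edge of $C$ that is not heavy.
\end{claim}
Let $mq$ be such an edge, lying in a triangle $pmq$ with at least two cubic vertices.
Then $p \in V(C)$ as $C$ is longest, and $p$ is cubic by Lemma~\ref{triangle}$(ii)$.
So we may assume that $p,m,q$ are consecutive on $C$.
Since $m$ or $q$ is cubic, $mq$ is in a basic subpath.

If two basic subpaths share an edge or a half-edge, then their triangles share a cubic vertex, and hence share an edge.
So these triangles are $pmq$ and $mqt$ for consecutive vertices $p,m,q,t$.
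As $\{p,t\}$ does not separate $G$, we may assume that $q$ is not cubic.
Then $m$ and $t$ are cubic, so $mq$ is in an S-piece.
But now $pmq$ defines no basic subpath.
Thus \ref{basic} holds.

A \emph{pole} of a heavy edge $xy$ of $C$ is a point $z \notin \{x,y\}$ such that $C-\{x,y,z\}$ consists of two arcs, each containing a vertex, with no link between them.
Every heavy edge of $C$ has a pole, by Lemma~\ref{arcs}.
A pole is \emph{admissible} if it is not an inner point of a basic subpath.

\begin{claim} \label{poles}
Let $z$ be a pole of $xy$.
\begin{enumerate}[$(i)$]
\item If one of the two arcs has only one vertex $v$, then $v$ is cubic and is adjacent to $x$ and $y$.
\item If $z$ is not admissible, then some midpoint is an admissible pole of $xy$.
\end{enumerate}
\end{claim}
For $(i)$, let $x,y,v,v'$ be consecutive vertices.
All links from $v$ end in $\{x,y,v'\}$.
A component of $G-V(C)$ adjacent to $v$ would thus have at least three neighbors among $x,y,v,v'$, and two of these would be consecutive.
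So the neighbors of $v$ are $x$, $y$, and $v'$.

For $(ii)$, let $z$ be an inner point of a basic subpath with vertices $p,m,q$ as above, and let $o$ be the midpoint before $p$.
The only link at $p$ is $pq$.
So if $z=p$, then $o$ is a pole.
The case of $z=q$ in an S-piece is symmetric.
Otherwise, $z$ lies strictly between $p$ and $q$, and the link $pq$ forces $q \in \{x,y\}$.
Then the subpath is an L-piece, and $m$ is the only vertex of one of the two arcs.
Again $o$ is a pole.
By \ref{basic}, it is admissible.
Thus \ref{poles} holds.

Let $xy$ and $yv$ be distinct heavy edges of $C$.
We say that $xy$ \emph{follows} $yv$ if $v$ is cubic and is adjacent to $x$.
In this case $yv$ follows no edge, for otherwise it would be in a triangle with two cubic vertices.
Moreover, every pole $z$ of $yv$ is a pole of $xy$.
Indeed, $vx$ is the only link at $v$, and since $x$ is not cubic, \ref{poles}$(i)$ shows that the arc between $z$ and $y$ has a vertex other than $x$.
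A heavy edge of $C$ that follows no edge is a \emph{leader}.

Fix a linear order of the points in which all midpoints precede all vertices.
Assign to each leader its first admissible pole.
Assign to each other heavy edge of $C$ the pole assigned to an edge that it follows.
Draw $C$ as the boundary of a disc.
The \emph{seam} of a heavy edge is the line segment from the center of that edge to its assigned pole.

\begin{claim} \label{uncrossing}
No two seams cross in the interior of the disc.
\end{claim}
If $xy$ follows $yv$, then $y$ is not a pole of any edge, because of the link $xv$.
So the seam of $xy$ can be moved onto that of its leader without passing the end of another seam.
Hence it suffices to consider leaders.

Suppose that the seams of leaders $xy$ and $x'y'$ cross, and let $z$ and $z'$ be the assigned poles.
Orient $C$ and choose the labels so that $x,y,x',y',z,z'$ occur in this cyclic order.
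Here $z \ne z'$, but we allow $y=x'$, $y'=z$, and $z'=x$.

First assume that $y=x'$.
As neither edge follows the other, \ref{poles}$(i)$ shows that each of $(y',z)$ and $(z',x)$ contains a vertex.
No link joins $(z',x)$ to $(y,z)$ or to $(y',z')$.
So $z'$ is a pole of $xy$.
By symmetry, $z$ is a pole of $x'y'$.
This is impossible, as each edge was assigned its first admissible pole.

Thus $y \ne x'$.
A link with an end in $(z,x)$ has both ends in $[z,y]$, and a link with an end in $(y',z')$ has both ends in $[x',z']$.
So a link with an end in $(z,z')$ has both ends in $[z,z']$.
As $G$ is $3$-connected, $(z,z')$ contains no vertex.
Hence $z,z' \in [u,v]$ for some consecutive vertices $u,v$.
Since $(y',z')$ and $(z,x)$ contain vertices, $u \in (y',z')$ and $v \in (z,x)$.
It follows that a link between $(y,u]$ and $[v,x)$ would have ends $u$ and $v$, so there is no such link.
Likewise, there is no link between $(y',u]$ and $[v,x')$.

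Suppose that $\{u,v,t\}$ is a $3$-cut.
By Lemma~\ref{arcs}, we have $t \in V(C)$, and there are links from $u$ to $(v,t)$ and from $v$ to $(t,u)$.
But $(v,t) \subseteq [v,x)$ or $(t,u) \subseteq (y,u]$, a contradiction.
So $uv$ is contractible, and its midpoint is a pole of both $xy$ and $x'y'$.
By \ref{poles}$(ii)$ and our choice of order, $z$ and $z'$ are both midpoints.
Then $z=z'$, a contradiction.
Thus \ref{uncrossing} holds.

The seams divide the disc into regions.
If one of the two arcs of a seam has only one vertex, then no other seam lies on that side, so that side is a single region.
Choose a \emph{root} region that is not of this kind, which is possible as $|E(C)| \ge 11$.
Then, for each seam, the arc on the side of the root has at least two vertices.
For a heavy edge $e$ of $C$, let $P_e$ be the subpath that starts at the assigned pole of $e$, runs through the arc on the side away from the root, and ends with the edge $e$.
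By \ref{uncrossing}, any two of these subpaths are nested or edge-disjoint.
Each basic subpath is contained in $P_e$ or is edge-disjoint from it.

A \emph{piece} is a subpath $P$ of $C$ with a specified inner vertex $m$, its \emph{hub}, such that $P$ has an inner vertex other than $m$, and every link that starts at such a vertex ends in $P$.
The union of $P$ and these links is the \emph{support} of $P$.
The ends of $P$ are its \emph{corners}.
A basic subpath is a piece with hub $m$, and $P_e$ is a piece whose hub is the end of $e$ that is not a corner.
The supports of edge-disjoint pieces can meet only in common corners.

Let $P$ be a piece with corners $p$ and $q$.
A \emph{route at $p$} is a path $Q$ in the support of $P$ from the hub to the other corner $q$.
It is
\begin{itemize}
\item \emph{open} if it avoids $p$ and $w(Q) \ge w(P)-w(p)$,
\item \emph{strict} if it avoids $p$ and $w(Q) \ge w(P)-w(p)+\eps$, and
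\item \emph{closed} if $p$ is a vertex and $w(Q) \ge w(P)$.
\end{itemize}
A \emph{grading} of $P$ gives each corner a grade in $\{0,1,2\}$, so that there is an open route at each corner of positive grade, and also a closed route at each corner of grade two.
Let $s$ be the sum of the two grades, and let $r$ be the number of corners that are vertices.
We call $s$ the \emph{score}.
The graded piece is \emph{good} if
\begin{enumerate}[(G1)]
\item $\lambda(P) \ge 3+\frac32 r-s$,
\item when $r=1$, the corner that is a vertex has positive grade, and
\item when $s \ge 3$, there is a strict route at each corner.
\end{enumerate}
When $s \ge 3$, we always take the open routes to be strict.

An S-piece is good with both grades equal to one.
An L-piece is good with grade one at $q$ and grade zero at its other corner.
If a good piece has a midpoint as a corner, then adding the next half-edge gives a good piece with the same grades.
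The following is the main step.

\begin{claim} \label{good}
Every $P_e$ has a grading that makes it good.
\end{claim}
We use induction on the length of $P_e$.
Let $e=cy$, where $c$ is the hub of $P_e$, and let $z$ be the assigned pole.
If $z$ is a vertex, let $a=z$.
Otherwise, let $a$ be the vertex next to $z$ outside $P_e$.
Let $P$ be $P_e$ extended to $a$, and let $\Pi=P-y$.
Then
\[
w(P)=w(\Pi)+1-\eps \qquad\text{and}\qquad \lambda(P)=\lambda(\Pi)-1.
\]
Split $\Pi$ into the maximal subpaths $P_f$ that it contains, the basic subpaths outside of these, and the remaining half-edges.
Merge each remaining half-edge with its neighbor across its midpoint.
By induction, this expresses $\Pi$ as a sequence of \emph{parts}, each of which is a good piece or a whole contractible edge.

We look for the following paths in the support of $P$.
\begin{itemize}
\item[(A)] A path from $y$ to $c$ that avoids $a$ and has $w \ge w(\Pi)$. This is a strict route of $P$ at $a$.
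\item[(A$^*$)] A path from $y$ to $c$ with $w \ge w(\Pi)+1$. This is a closed route of $P$ at $a$.
\item[(B)] A path from $y$ to $a$ that avoids $c$ and has $w \ge w(\Pi)$. Adding $cy$ gives a closed route of $P$ at $y$.
\end{itemize}
Paths of types (A) and (B) are \emph{exits}.
Note that $\Pi$ is a strict route of $P$ at $y$.
So $P$ has a grading of score one.
An exit gives a grading of score two, and paths of types (A) and (A$^*$) together give a grading of score three.
We show that such paths always give a score $s$ with
\begin{equation} \label{goal}
\lambda(\Pi) \ge 7-s.
\end{equation}
Then $P$ is good, which proves \ref{good} when $a=z$.
When $a \ne z$, the first part of $\Pi$ is not a piece of grade two at $a$.
We only use paths of type (A$^*$) when it is such a piece.
So $P$ has grade at most one at $a$, and deleting the half-edge $az$ shows that $P_e$ is good.

Give a part the type $\ty{K}$ if it is a contractible edge, and the type $\ty{S}$, $\ty{E}$, or $\ty{V}$ if it is a piece with $r=0$, $1$, or $2$, respectively.
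The parts of type $\ty{S}$ are S-pieces.
If the $i$th part is a piece, let $m_i$ be its hub and let $s_i$ be its score.
A part of type $\ty{K}$ has $\lambda=3$, and one of type $\ty{S}$ has $\lambda=1$.
For type $\ty{E}$ we have $\lambda \ge 9/2-s_i \ge 3/2$, and for type $\ty{V}$ we have $\lambda \ge 6-s_i \ge 2$.

Since $\lambda(\Pi)$ is an integer, we may assume that $\lambda(\Pi) \le 5$.
The sequence of types is a concatenation of blocks $\ty{V}$, $\ty{K}$, and $\ty{E}\ty{S}^j\ty{E}$ with $j \ge 0$.
As $\Pi$ has an inner vertex, this sequence is one of
\[
\ty{V},\quad \ty{VK},\quad \ty{KV},\quad \ty{VV},\quad \ty{EE},\quad \ty{ESE},\quad \ty{ESSE},\quad \ty{EEV},\quad \ty{VEE}.
\]
Before treating these in turn, we choose some links.

\begin{claim} \label{links}
There is a set $\cL$ of links in the support of $P$, none of which is a single heavy edge, with the following properties.
\begin{enumerate}[$(i)$]
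\item Each $m_i$ is joined by a link in $\cL$ to a vertex outside its piece. This vertex is $y$, the hub of a part, or an end of a part.
\item Unless the sequence is $\ty{V}$, a link in $\cL$ joins $y$ to some $m_i$ or to a common end of two parts.
\item The inner vertices of these links avoid the supports of the parts.
\item Two links in $\cL$ with a common inner vertex have a common end that is either $y$ or the hub of a part of type $\ty{E}$ or $\ty{V}$.
\end{enumerate}
\end{claim}
Let $p$ and $q$ be the vertices at, or just beyond, the corners of the piece with hub $m_i$.
Then $\{m_i,p,q\}$ is a $3$-cut that separates the other inner vertices of the piece from $y$.
The component containing $y$ has at least two vertices, by the choice of the root.
By Lemma~\ref{light}, some edge from $m_i$ to this component is not heavy.
Extend this edge within the component until it first reaches $C$.
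By the definition of a piece, the resulting link is as in $(i)$.
If the sequence is not $\ty{V}$, then $\Pi$ has at least two inner vertices, and we obtain $(ii)$ in the same way from the $3$-cut $\{a,c,y\}$.

None of these links has both ends in one part.
So a component $F$ of $G-V(C)$ that meets one of them avoids the supports of the parts.
Let $M$ be the set of those vertices among $y$ and the $m_i$ whose chosen link meets $F$.
If $|M| \ge 2$, choose $u \in M$, if possible so that $u$ is not the hub of a part of type $\ty{S}$.
Replace the chosen links that meet $F$ by links through $F$ from $u$ to each other member of $M$.
This preserves $(i)$--$(iii)$.
If $u$ is the hub of a part of type $\ty{S}$, then $|M|=2$, and only one link now meets $F$.
Doing this for every $F$ gives $(iv)$.
Thus \ref{links} holds.

Write $uv \in \cL$ if a link in $\cL$ has ends $u$ and $v$.
We describe paths by sequences in which a comma stands for a link in $\cL$.
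The symbol $u \sim v$ stands for a passage from $u$ to $v$ through consecutive parts.
It follows $\Pi$, except that if $u$ or $v$ is a hub, then the piece with that hub is traversed by the open route leading in the required direction.
A star on the hub means that the closed route is used instead.
The symbol $u \approx v$ has the same meaning as $u \sim v$, except that the second part is an S-piece, and its hub $m_2$ is bypassed along the third edge of its triangle.

No sequence below uses two links at $y$ or at the hub of a part of type $\ty{E}$ or $\ty{V}$.
So, by \ref{links}, each sequence describes a path.
The edges and inner vertices of a link in $\cL$ make a non-negative total contribution to $w$.
Adding the weights of the routes therefore shows that each of these paths has
\[
w \ge w(\Pi)+\alpha-\beta.
\]
Here $\alpha=1$ if the path contains $y$, and $\alpha=0$ otherwise, while $\beta$ counts those of $a$ and $c$ that are not listed and at which no closed route is used.
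If a strict route is used, then we gain a further $\eps$.

A \emph{shortcut} is a path in the support of $P$ that either joins $a$ to $y$ and has $w \ge w(\Pi)+1$, or joins $a$ to $c$, avoids $y$, and has $w>w(\Pi)$.
There are no shortcuts, as $C$ maximizes $w$.
We make frequent use of three consequences.
Let $t$ be the number of parts.

\begin{claim} \label{forbidden}
\begin{enumerate}[$(i)$]
\item If the last part has grade two at $c$, then $ym_t \notin \cL$.
\item Suppose that $t \ge 2$, that the first and last parts have positive grades at $a$ and $c$, and that one of them has score at least three. Then $\cL$ does not contain both $am_t$ and $m_1c$.
\item Suppose that parts $i$ and $i+1$ meet in a midpoint at which both have positive grade, and that one of them has score three. Then $m_im_{i+1} \notin \cL$.
\end{enumerate}
\end{claim}
Otherwise we have, respectively, the shortcuts
\[
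(a \sim m_t^*,\,y), \qquad (a,\,m_t \sim m_1,\,c), \qquad (a \sim m_i,\,m_{i+1} \sim c).
\]
Thus \ref{forbidden} holds.

We now prove \eqref{goal} for each sequence of types.
When two parts meet in a vertex, we call that vertex $b$.
An argument that only seeks an exit, and only uses shortcuts from $a$ to $c$, remains valid when $\Pi$ is reversed.

\smallskip
\emph{Case $\ty{V}$.}
Here $ym_1 \in \cL$, so the piece has grade at most one at $c$, by \ref{forbidden}$(i)$.
If this grade is one, then $(y,\,m_1 \sim a)$ has type (B).
The paths $(y,\,m_1 \sim c)$ and $(y,\,m_1^* \sim c)$, when they are available, give $P$ the same grade at $a$ as the piece.
So we can take $s=s_1+1$, and \eqref{goal} holds.

\smallskip
\emph{Cases $\ty{VK}$ and $\ty{KV}$.}
The piece has score four and $\lambda(\Pi)=5$, so we need an exit.
We may assume that the sequence is $\ty{VK}$.
By \ref{links}$(ii)$, we have the exit $(y,\,m_1 \sim c)$ or the exit $(y,\,b \sim a)$.

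\smallskip
\emph{Case $\ty{VV}$.}
We have $\lambda(\Pi) \ge 12-s_1-s_2$, so $s_1+s_2 \ge 7$.
Thus both scores are at least three, and one of the pieces has grade two at $b$.
Then $m_1m_2 \notin \cL$, or else $(a \sim m_1^*,\,m_2 \sim c)$ or $(a \sim m_1,\,m_2^* \sim c)$ is a shortcut.
By \ref{links}$(i)$ and \ref{forbidden}$(ii)$, either $ym_1 \in \cL$, or $ym_2,m_1c \in \cL$.
So we have one of the paths
\begin{equation} \label{two}
(y,\,m_1 \sim c), \qquad (y,\,m_2 \sim m_1,\,c),
\end{equation}
and it has type (A).
If $s_1+s_2=8$, then starring $m_1$ gives a path of type (A$^*$) as well.
So \eqref{goal} holds.

\smallskip
\emph{Case $\ty{EE}$.}
We have $\lambda(\Pi) \ge 9-s_1-s_2$.
By \ref{links}$(ii)$ and (G2), we have the exit $(y,\,m_1 \sim c)$ or the exit $(y,\,m_2 \sim a)$.
So we may assume that $s_1+s_2 \ge 5$.
It suffices to show that $s_1+s_2=5$ and to find paths of types (A) and (A$^*$).

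Suppose that the second piece has grade two at $c$.
Then $ym_2 \notin \cL$, so $ym_1 \in \cL$.
Hence $am_2 \notin \cL$, or else $(a,\,m_2^* \sim m_1,\,y)$ is a shortcut.
So $m_1m_2 \in \cL$.
By \ref{forbidden}$(iii)$, one of the pieces has grade zero at the common corner.
Thus $s_1+s_2=5$, and the first piece has grade two at $a$.
Now $(y,\,m_1 \sim c)$ and $(y,\,m_1^* \sim c)$ are the required paths.

Otherwise, $s_1=3$ and both grades of the second piece are one.
Then $m_1m_2 \notin \cL$, by \ref{forbidden}$(iii)$.
As in the previous case, we obtain one of the paths in \eqref{two}, both with and without a star on $m_1$.

\smallskip
\emph{Case $\ty{ESE}$.}
We have $\lambda(\Pi) \ge 10-s_1-s_3$, so $s_1+s_3 \ge 5$.
First suppose that $s_1=s_3=3$.
By \ref{forbidden}, none of $ym_3$, $m_1m_2$, $m_2m_3$ is in $\cL$.
If $ym_1 \in \cL$, then we have the path $(y,\,m_1 \sim c)$.
If not, then $ym_2 \in \cL$, and $m_1m_3 \in \cL$ by \ref{links}$(i)$ and \ref{forbidden}$(ii)$.
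We then have the path
\begin{equation} \label{three}
(y,\,m_2 \sim m_1,\,m_3 \sim c).
\end{equation}
Each of these paths has type (A), and starring $m_1$ gives one of type (A$^*$).
So \eqref{goal} holds.

Now suppose that $s_1+s_3=5$ and that there is no exit.
We may assume that $s_3=3$.
Neither $ym_1$ nor $ym_3$ is in $\cL$, so $ym_2 \in \cL$.
Then $m_1m_3 \notin \cL$, because of \eqref{three}, and $m_2m_3 \notin \cL$, by \ref{forbidden}$(iii)$.
Hence $am_3 \in \cL$.
By \ref{forbidden}$(ii)$, we have $m_1c \notin \cL$, so $m_1m_2 \in \cL$.
But then $(y,\,m_2,\,m_1 \approx m_3,\,a)$ is an exit.

\smallskip
\emph{Case $\ty{ESSE}$.}
Here $s_1=s_4=3$ and $\lambda(\Pi)=5$.
Suppose that there is no exit.
Then $ym_1,ym_4 \notin \cL$, and we may assume that $ym_2 \in \cL$.
By \ref{forbidden}$(iii)$, we have $m_1m_2,m_3m_4 \notin \cL$.
Also $m_1m_3,m_2m_4 \notin \cL$, or else \eqref{three} or $(y,\,m_2,\,m_4 \approx a)$ is an exit.
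By \ref{links}$(i)$ and \ref{forbidden}$(ii)$, it follows that $m_1m_4 \in \cL$.
Now $m_3$ is joined by a link in $\cL$ to $y$, $m_2$, $c$, or $a$.
These possibilities give, respectively,
\begin{align*}
&(y,\,m_3 \sim m_1,\,m_4 \sim c), && (y,\,m_2,\,m_3 \approx m_1,\,m_4 \sim c),\\
&(y,\,m_2 \sim m_1,\,m_4 \sim m_3,\,c), && (a,\,m_3 \sim m_1,\,m_4 \sim c).
\end{align*}
The first three are exits and the last is a shortcut, a contradiction.

\smallskip
\emph{Cases $\ty{EEV}$ and $\ty{VEE}$.}
Again $\lambda(\Pi)=5$, so we may assume that the sequence is $\ty{EEV}$.
Then $(s_1,s_2,s_3)=(3,3,4)$.
Suppose that there is no exit.
Then $ym_1,ym_3 \notin \cL$, so $\cL$ contains $ym_2$ or $yb$.
Hence $m_1m_3 \notin \cL$, or else $(y,\,m_2^* \sim m_1,\,m_3 \sim c)$ or $(y,\,b \sim m_1,\,m_3 \sim c)$ is an exit.
Also $m_2m_3 \notin \cL$, or else $(a \sim m_2^*,\,m_3 \sim c)$ is a shortcut.
So $am_3 \in \cL$.
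By \ref{forbidden}, we have $m_1c,m_1m_2 \notin \cL$, and so $m_1b \in \cL$.
Now $m_2$ is joined by a link in $\cL$ to $y$, $c$, or $a$.
These possibilities give, respectively,
\begin{gather*}
(y,\,m_2 \sim m_1,\,b \sim m_3,\,a), \qquad (a,\,m_3 \sim b,\,m_1 \sim m_2,\,c),\\
(a,\,m_2 \sim m_1,\,b \sim c).
\end{gather*}
The first is an exit and the other two are shortcuts, a contradiction.

\smallskip
This proves \eqref{goal} in all cases.
Thus \ref{good} holds.

Finally, split $C$ into the maximal subpaths $P_e$, the basic subpaths outside of these, and the remaining half-edges.
There are at least two of these subpaths, and each has $\lambda \ge 1$, by \ref{good} and (G1).
Hence $\lambda(C) \ge 2$, as required.
\end{proof}

\section{Open Problems} \label{open}

The main remaining question is the value of $\gamma$.
The proof of Theorem~\ref{lower extra} only examines sequences of at most four parts.
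Giving a half-edge a smaller weight in $\lambda$ would bring longer sequences into play, and this may lead to a better lower bound.

\begin{problem}
Determine $\gamma$. In particular, is $\gamma=11/37$?
\end{problem}

Our construction relies on the Petersen graph, so the graphs in Theorem~\ref{upper} are not planar.
Truncated cubic graphs can be planar, so the corresponding constant for planar graphs lies between $1/4$ and $1/3$.

\begin{problem}
What proportion of contractible edges can be guaranteed on some longest cycle of a $3$-connected planar graph other than $K_4$?
\end{problem}

\end{document}
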